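\documentclass[a4paper,oneside,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,hmargin=2.2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\title{Partial Plank Coverings of the Discrete Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s's solution of the Littlewood--Offord problem determines how many
vertices of the cube $\{-1,1\}^n$ can be covered by parallel planks of a given
total width. We consider the same question for planks in arbitrary directions,
with arbitrary real coefficients.

We show that such planks cover no more vertices than one central plank whose
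width is $200$ times their total width. Thus a single plank is optimal up to
an absolute factor in the width, and some factor is necessary.

We also consider the number of edges that $k$ hyperplanes can slice. If the
nonzero coefficients of each hyperplane have bounded ratios and
$\sqrt n\ll k\ll n$, then the least possible proportion of unsliced edges is
$\exp(-\Theta(k^2/n))$. For integer coefficients of polynomial size, we
determine the exponent up to a factor $\log^2 n$. For unrestricted coefficients
the question about edges remains open.
\end{abstract}

\maketitle

\section{Introduction}

Write $Q=\{-1,1\}^n$. The \emph{density} of a set $X\subseteq\R^n$ is
$|X\cap Q|/2^n$. By a \emph{plank of size $w$}, where $w$ is a positive
integer, we mean a set
\[
    P=\{x\in\R^n: -w<\langle a,x\rangle-b\leq w\}.
\]
We call it \emph{$R$-skew} if $|a_i|\geq1$ for at least $R$ indices $i$. No
upper bound is imposed on the coefficients, and the $R$ indices may depend on
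the plank. Let $S_R$ be a sum of $R$ independent uniform signs, and put
\[
    E_R(m):=\Prob(-m<S_R\leq m).
\]
Thus $2^RE_R(m)$ is the sum of the $m$ largest binomial coefficients of
order~$R$.

Bang's theorem~\cite{Bang} bounds from below the total width of planks that
cover a convex body. Bezdek~\cite{Bezdek} asked how much of a ball can be
covered when the total width is smaller. Bakaev and Polyanskii~\cite{BP}
recently proved that one central plank is optimal.

On the discrete cube, the corresponding statement is classical for
\emph{parallel} planks. The argument of Erd\H{o}s~\cite{Erdos} shows that
$R$-skew planks with a common vector $a$ and total size $W$ have a union of
density at most $E_R(W)$. Equality holds for the single plank
$-W<x_1+\dots+x_R\leq W$.

For planks in different directions, the union bound gives density
$O(W/\sqrt R)$, which says nothing once $W$ is much larger than $\sqrt R$. In
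that range the polynomial method handles hyperplanes, and hence planks with
bounded integer coefficients; see \cite{ABCO,LR,IKV,SX1}. It relies on a product
of affine functions vanishing at all covered vertices, so it does not apply to
planks with real coefficients. We prove in Theorem~\ref{thm:planks} that
\emph{any} $R$-skew planks of total size $W$ have a union of density at most
\[
    E_R(200W).
\]
This solves the partial covering problem for the discrete cube up to the value
of the constant. The constant cannot be replaced by~$1$.

There is a closely related question about edges. A hyperplane \emph{slices} an
edge of $Q$ if the endpoints lie strictly on opposite sides of it. Emamy-Khansary
and Ziegler~\cite{EZ} asked for the largest number of edges that $k$
hyperplanes can slice; see~\cite{Soiffer} for recent computations. A single
hyperplane slices a proportion $O(1/\sqrt n)$ of the edges~\cite{ONeil}. For
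$k\gg\sqrt n$, research has concentrated on finding one unsliced edge. Lower
bounds on the number of hyperplanes needed to slice all edges were obtained in
\cite{YY,Klein,SX2}, and the recent preprint~\cite{recent} announces
$n^{1-o(1)}$. Sauermann and Xu~\cite{SX1} proved the bound $n/(4M)$ for integer
coefficients in $[-M,M]$. The true order is conjectured to be linear.

Parallel hyperplanes suggest a quantitative form of that conjecture.

\begin{conjecture}\label{conj}
There are constants $c,C>0$ such that any $k\leq cn$ hyperplanes leave at least
a proportion $c\exp(-Ck^2/n)$ of the edges of $Q$ unsliced.
\end{conjecture}

We prove Conjecture~\ref{conj} when the coefficients of each hyperplane occupy a
bounded number of dyadic scales; see Theorem~\ref{thm:edges}. We do not prove it
in general, and we do not settle the linear conjecture for arbitrary
hyperplanes.

Our argument has a formal resemblance to that of~\cite{BP}. There, Bang's choice of a sign
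vector is turned into a volume-preserving map, which sends a shrunken copy of
the body into the uncovered set. This yields a lower bound on uncovered mass
instead of one uncovered point. The translations used in that map do not preserve
$Q$; we work in a space of functions. Dimension is analogous to
volume, lowering the degree to shrinking the body, and a trace inequality
to the Brunn--Minkowski inequality.

Several ingredients have precedents. Products of affine functions were
applied to continuous plank problems in~\cite{OM,GKP}. Dimension counts just
below degree $n/2$ were used in~\cite{ABFR} to approximate parity. Huang~\cite{Huang}
applied eigenvalue interlacing to a reweighted adjacency matrix of the cube. The
use of one factor for each dyadic scale resembles the rational approximation
method of Paturi and Saks~\cite{PS}.

\section{A reduction to polynomial maps}

For $x\in Q$, let $x^i$ be obtained from $x$ by changing the sign of its $i$-th
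coordinate. The adjacency matrix $A$ of the cube acts on functions by
\[
    (Af)(x)=\sum_{i=1}^n f(x^i).
\]
The monomials $\prod_{i\in S}x_i$ form an orthogonal basis of eigenvectors of
$A$, with eigenvalues $n-2|S|$. Since $x_i^2=1$ on $Q$, every polynomial $f$ of
degree at most $d$ satisfies
\begin{equation}\label{eq:rayleigh}
    \langle f,Af\rangle\geq(n-2d)\langle f,f\rangle,
\end{equation}
where $\langle f,g\rangle=\sum_{x\in Q}f(x)g(x)$. Summing over coordinates gives
the same inequality for vector-valued polynomials.

Throughout this section, $V\colon Q\to\R^N$ is a map that vanishes nowhere and
whose coordinates are polynomials of degree at most $D$, where $D\geq1$. Put
\[
    c(x,y):=\frac{\langle V(x),V(y)\rangle}{|V(x)|\,|V(y)|},
    \qquad
    \tau(x):=\sum_{i=1}^n\bigl(1-c(x,x^i)^2\bigr).
\]
We call $\tau(x)$ the \emph{turning} of $V$ at $x$. It measures how much the line
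spanned by $V$ rotates along the edges at $x$.

\subsection{An algebraic Bang map}

The maps that we need are indexed by sign vectors. Given affine functions
$p_1,\dots,p_D$, define
\begin{equation}\label{eq:V}
    V(x):=\Bigl(\prod_{j=1}^D\bigl(p_j(x)+\varepsilon_j\bigr)\Bigr)_{\varepsilon\in\{\pm1\}^D}.
\end{equation}
A sign vector selects one of the two boundary hyperplanes of each plank
$|p_j|\leq1$.

\begin{lemma}\label{lem:product}
The map \eqref{eq:V} has degree at most $D$ and vanishes nowhere. For all
$x,y\in Q$ and every $j$,
\[
    1-c(x,y)^2\geq
    \frac{(p_j(x)-p_j(y))^2}{(1+p_j(x)^2)(1+p_j(y)^2)}.
\]
\end{lemma}

\begin{proof}
The bound on the degree is clear. Summing over the signs gives
\[
    \langle V(x),V(y)\rangle=2^D\prod_{j=1}^D\bigl(1+p_j(x)p_j(y)\bigr).
\]
In particular, $V(x)\neq0$, and
\[
    c(x,y)^2=\prod_{j=1}^D
    \frac{(1+p_j(x)p_j(y))^2}{(1+p_j(x)^2)(1+p_j(y)^2)}.
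\]
By the identity
\begin{equation}\label{eq:lagrange}
    (1+p^2)(1+q^2)=(1+pq)^2+(p-q)^2,
\end{equation}
every factor lies in $[0,1]$. Keeping only the $j$-th factor and applying
\eqref{eq:lagrange} again proves the inequality.
\end{proof}

We return to a general $V$. Define a symmetric matrix $B$ by
\[
    B(x,y):=c(x,y)A(x,y).
\]
The next lemma plays the role of the volume estimate for the Bang map
in~\cite{BP}. Write $\mu_1(X)\geq\mu_2(X)\geq\cdots$ for the eigenvalues of a
real symmetric matrix~$X$.

\begin{lemma}\label{lem:eigenvalues}
For every $r$, one has $\mu_r(B)\geq\mu_r(A)-2D$. Consequently, for $\beta>0$,
\[
    \Tr e^{\beta B}\geq e^{-2\beta D}\Tr e^{\beta A}.
\]
\end{lemma}

\begin{proof}
For $g\colon Q\to\R$, put $F(g):=gV/|V|$. Then
\[
    \langle F(g),F(g)\rangle=\langle g,g\rangle,
    \qquad
    \langle F(g),AF(g)\rangle=\langle g,Bg\rangle.
\]
Fix $0\leq d\leq n$, and let $L_d$ be the space of functions $q|V|$, where $q$
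is a polynomial of degree at most $d$. Since $V$ vanishes nowhere,
\[
    \dim L_d=N_d:=\sum_{m=0}^d\binom nm.
\]
For $g=q|V|\in L_d$, the map $F(g)=qV$ has degree at most $d+D$. Hence
\eqref{eq:rayleigh} gives
\[
    \langle g,Bg\rangle\geq(n-2d-2D)\langle g,g\rangle.
\]
By the Courant--Fischer theorem, $\mu_r(B)\geq n-2d-2D$ for all $r\leq N_d$.
On the other hand, $\mu_r(A)=n-2d$ for $N_{d-1}<r\leq N_d$, where $N_{-1}=0$.
This proves the first assertion, and the second follows by summing over $r$.
\end{proof}

\subsection{From eigenvalues to vertices}

We use the Golden--Thompson inequality
\cite[Section~IX.3]{Bhatia}: for real symmetric matrices $X$ and $Y$,
\begin{equation}\label{eq:GT}
    \Tr e^{X+Y}\leq\Tr\bigl(e^Xe^Y\bigr).
\end{equation}
We also use an elementary comparison. If $X$ and $Y$ have equal diagonals and
$|X(x,y)|\leq Y(x,y)$ for $x\neq y$, then
\begin{equation}\label{eq:monotone}
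    \Tr e^X\leq\Tr e^Y.
\end{equation}
To see this, add a large multiple of the identity to both matrices and compare
the exponential series entry by entry.

Fix $\beta>0$, and put
\[
    \Gamma(x,y):=\frac{1+c(x,y)^2}{2}\,A(x,y),
    \qquad
    h(x):=\frac\beta2\tanh\Bigl(\frac\beta2\Bigr)\tau(x).
\]
We regard $h$ also as a diagonal matrix. Note that $|B|\leq\Gamma\leq A$
entrywise. The following lemma shows that the gap between $\Gamma$ and $A$ can
absorb the diagonal term $h$.

\begin{lemma}\label{lem:potential}
One has $\Tr e^{\beta\Gamma+h}\leq\Tr e^{\beta A}$.
\end{lemma}

\begin{proof}
Put $G(x,y):=c(x,y)^2A(x,y)$ and $H:=\beta G+2h$, so that
\[
    \beta\Gamma+h=\tfrac12H+\tfrac12\beta A.
\]
The matrix $A$ is a sum of $n$ commuting involutions. Therefore, if $x$ and $z$
differ in $m$ coordinates, then
\begin{equation}\label{eq:kernel}
    e^{sA}(x,z)=(\cosh s)^{n-m}(\sinh s)^m.
\end{equation}
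Fix $z\in Q$. For $0\leq t\leq1/2$, define
\[
    f_t(x):=e^{\beta(1-t)A}(x,z).
\]
By \eqref{eq:kernel}, the ratio $f_t(x^i)/f_t(x)$ equals either
$\tanh(\beta(1-t))$ or its reciprocal. In both cases it is at least
$\tanh(\beta/2)$. Consequently,
\begin{align*}
    (Hf_t)(x)
    &=\beta\sum_{i=1}^n
    \Bigl(c(x,x^i)^2f_t(x^i)
    +\bigl(1-c(x,x^i)^2\bigr)\tanh(\beta/2)f_t(x)\Bigr)\\
    &\leq\beta\sum_{i=1}^n f_t(x^i)
    =\beta(Af_t)(x).
\end{align*}
The entries of $H$, and hence those of $e^{tH}$, are nonnegative. Thus
\[
    \frac{d}{dt}\bigl(e^{tH}f_t\bigr)=e^{tH}(H-\beta A)f_t\leq0
\]
in every coordinate. Comparing $t=1/2$ with $t=0$ at the coordinate $z$, we get
\[
    \bigl(e^{H/2}e^{\beta A/2}\bigr)(z,z)\leq e^{\beta A}(z,z).
\]
Sum over $z$ and apply \eqref{eq:GT} with $X=H/2$ and $Y=\beta A/2$.
\end{proof}

\begin{lemma}\label{lem:laplace}
For $0<\beta\leq1$,
\[
    2^{-n}\sum_{x\in Q}\exp\Bigl(-\frac{\beta^2\tau(x)}5\Bigr)\geq e^{-4\beta D}.
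\]
\end{lemma}

\begin{proof}
Put $Z:=\Tr e^{\beta A}=(2\cosh\beta)^n$. Lemma~\ref{lem:eigenvalues} and
\eqref{eq:monotone} give
\[
    e^{-2\beta D}Z\leq\Tr e^{\beta B}\leq\Tr e^{\beta\Gamma}.
\]
Apply \eqref{eq:GT} to the matrices $(\beta\Gamma\pm h)/2$, and then use the
Cauchy--Schwarz inequality for the trace. This yields
\[
    \bigl(\Tr e^{\beta\Gamma}\bigr)^2
    \leq\Tr e^{\beta\Gamma+h}\cdot\Tr e^{\beta\Gamma-h}.
\]
The first factor is at most $Z$ by Lemma~\ref{lem:potential}. For the second,
\eqref{eq:monotone}, \eqref{eq:GT} and \eqref{eq:kernel} give
\[
    \Tr e^{\beta\Gamma-h}
    \leq\Tr e^{\beta A-h}
    \leq\Tr\bigl(e^{\beta A}e^{-h}\bigr)
    =Z\cdot2^{-n}\sum_{x\in Q}e^{-h(x)}.
\]
Hence $2^{-n}\sum_x e^{-h(x)}\geq e^{-4\beta D}$. Finally, concavity gives
$\tanh(\beta/2)\geq\beta\tanh(1/2)\geq2\beta/5$, so $h\geq\beta^2\tau/5$.
\end{proof}

Two choices of $\beta$ give the estimates needed for both vertices and edges.

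\begin{corollary}\label{cor:reduction}
Let $T>0$, and suppose that $\tau\geq T$ on a set $X\subseteq Q$. Let $u$ be the
density of $Q\setminus X$.
\begin{enumerate}
    \item[(a)] If $T\geq40D$, then $u\geq\frac12\exp(-160D^2/T)$.
    \item[(b)] In all cases, $1-u\leq15D/\sqrt T$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:laplace}, for $0<\beta\leq1$,
\begin{equation}\label{eq:u}
    u+(1-u)e^{-\beta^2T/5}\geq e^{-4\beta D}.
\end{equation}
For (a), take $\beta=40D/T$ and put $y:=\exp(-160D^2/T)$. Then \eqref{eq:u}
reads $u+(1-u)y^2\geq y$. Since $0<y<1$, it follows that
$u\geq y/(1+y)\geq y/2$.

Part (b) is trivial if $T<5$. Otherwise take $\beta=\sqrt{5/T}$. Then
\eqref{eq:u} gives
\[
    (1-u)(1-e^{-1})\leq1-e^{-4\beta D}\leq\frac{4\sqrt5\,D}{\sqrt T},
\]
and $4\sqrt5/(1-e^{-1})<15$.
\end{proof}

\section{Covering vertices}

At a covered vertex, the map \eqref{eq:V} turns in the direction of every large
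coefficient of the covering plank. It does not matter how large that
coefficient is.

\begin{lemma}\label{lem:plank-angle}
If $|p|\leq1$ and $|p-q|\geq2$, then
\[
    \frac{(p-q)^2}{(1+p^2)(1+q^2)}\geq\frac15.
\]
\end{lemma}

\begin{proof}
Put $t:=|p-q|$. Since $|q|\leq1+t$, the left-hand side is at least
\[
    \frac{t^2}{2(1+(1+t)^2)}=\frac1{2+4/t+4/t^2}\geq\frac15.
    \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:planks}
The union of any $R$-skew planks of total size $W$ has density at most
$E_R(200W)$. Moreover, if $200W\leq R$, then the uncovered vertices have density
at least
\[
    \frac12\exp\Bigl(-\frac{800W^2}{R}\Bigr).
\]
\end{theorem}

\begin{proof}
A plank of size $w$ is a union of $w$ planks of size $1$ with the same
vector~$a$. We may therefore assume that the planks are
\[
    P_j=\{x:-1<p_j(x)\leq1\},\qquad j=1,\dots,W,
\]
where each affine function $p_j$ has at least $R$ linear coefficients of
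absolute value at least~$1$. Define $V$ by \eqref{eq:V}, with $D=W$.

If $x\in Q\cap P_j$, then $|p_j(x)|\leq1$, and $|p_j(x)-p_j(x^i)|\geq2$ for at
least $R$ indices $i$. Lemmas~\ref{lem:product} and~\ref{lem:plank-angle} give
$\tau(x)\geq R/5$. Let $u$ be the density of the uncovered vertices.
Corollary~\ref{cor:reduction}, with $T=R/5$, yields the second assertion of the
theorem and also
\begin{equation}\label{eq:small}
    1-u\leq\frac{34W}{\sqrt R}.
\end{equation}

It remains to compare $1-u$ with $E_R(m)$, where $m:=200W$. If $m>R$, then
$E_R(m)=1$, and there is nothing to prove. Assume that $m\leq R$.

Suppose first that $m\geq2\sqrt R$. Hoeffding's inequality
$\Prob(|S_R|\geq m)\leq2\exp(-m^2/(2R))$ gives
\[
    1-E_R(m)
    \leq2\exp\Bigl(-\frac{m^2}{2R}\Bigr)
    \leq\frac12\exp\Bigl(-\frac{m^2}{50R}\Bigr)
    \leq u.
\]
The middle inequality holds because $(\frac12-\frac1{50})\cdot4>\ln4$.

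Now suppose that $m<2\sqrt R$. By Chebyshev's inequality,
$\Prob(|S_R|<2\sqrt R)\geq3/4$. The interval $(-2\sqrt R,2\sqrt R)$ can be
covered by $\lceil2\sqrt R/m\rceil\leq4\sqrt R/m$ half-open intervals of length
$2m$. Each of them contains at most $m$ possible values of $S_R$, and so has
probability at most $E_R(m)$. Therefore, by \eqref{eq:small},
\[
    E_R(m)\geq\frac{3m}{16\sqrt R}=\frac{75W}{2\sqrt R}\geq1-u.
    \qedhere
\]
\end{proof}

Since a single plank of size $W$ attains $E_R(W)$, the theorem is sharp up to
the constant $200$. That constant cannot be $1$. Indeed, the two planks
$-1<x_1+x_2\leq1$ and $-1<x_1-x_2\leq1$ are $2$-skew and cover all of $Q$,
whereas $E_2(2)=3/4$.

\section{Slicing edges}

Let $H$ be the hyperplane given by an equation $\langle a,x\rangle=b$. An integer
$r$ is a \emph{scale} of this equation if $2^r\leq|a_i|<2^{r+1}$ for some $i$.
Let $s(H)$ be the least number of scales of an equation of $H$. If the absolute
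values of the nonzero coefficients $a_i$ have ratios at most $M$, then
\begin{equation}\label{eq:scales}
    s(H)\leq\lfloor\log_2M\rfloor+1.
\end{equation}
This applies in particular to integer coefficients in $[-M,M]$.

One factor in \eqref{eq:V} detects all edges sliced at a given scale.

\begin{lemma}\label{lem:edge-angle}
If $pq<0$ and $2\leq|p-q|\leq4$, then
\[
    \frac{(p-q)^2}{(1+p^2)(1+q^2)}\geq\frac12.
\]
\end{lemma}

\begin{proof}
Put $t:=|p-q|=|p|+|q|$. Then $-t^2/4\leq pq<0$, and hence
\[
    |1+pq|\leq\max\{1,\,t^2/4-1\}\leq t.
\]
By \eqref{eq:lagrange}, the denominator is at most $2t^2$.
\end{proof}

\begin{theorem}\label{thm:edges}
Let $H_1,\dots,H_k$ be hyperplanes in $\R^n$, and put $D:=\sum_{j=1}^k s(H_j)$.
If $D\leq n/160$, then the proportion of edges of $Q$ sliced by none of them is
at least
\[
    \frac14\exp\Bigl(-\frac{640D^2}{n}\Bigr).
\]
\end{theorem}

\begin{proof}
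For each $j$, choose an equation $\langle a_j,x\rangle=b_j$ of $H_j$ with
$s(H_j)$ scales. For each scale $r$ of this equation, put
\[
    p_{j,r}(x):=2^{-r}\bigl(\langle a_j,x\rangle-b_j\bigr).
\]
Define $V$ by \eqref{eq:V}, using these $D$ affine functions.

Suppose that $H_j$ slices the edge between $x$ and $x^i$. Then $a_{ji}\neq0$, so
$2^r\leq|a_{ji}|<2^{r+1}$ for one of the scales $r$. The numbers $p_{j,r}(x)$
and $p_{j,r}(x^i)$ have opposite signs, and their difference has absolute value
$2^{1-r}|a_{ji}|\in[2,4)$. Lemmas~\ref{lem:product} and~\ref{lem:edge-angle}
give $1-c(x,x^i)^2\geq1/2$.

Let $X$ be the set of vertices incident with at least $n/2$ sliced edges. Then
$\tau\geq n/4\geq40D$ on $X$. By Corollary~\ref{cor:reduction}(a), the set
$Q\setminus X$ has density at least $\frac12\exp(-640D^2/n)$. More than half of
the edges at each vertex of $Q\setminus X$ are unsliced. Averaging over the
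vertices completes the proof.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $M\geq1$ and $s:=\lfloor\log_2M\rfloor+1$, and suppose that
$1\leq k\leq n/(160s)$. Consider families of $k$ hyperplanes, in each of which
the absolute values of the nonzero coefficients have ratios at most $M$. The
least proportion $U$ of edges left unsliced by such a family satisfies
\[
    \frac14\exp\Bigl(-\frac{640s^2k^2}{n}\Bigr)
    \leq U\leq
    2\exp\Bigl(-\frac{k^2}{2n}\Bigr).
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:edges} and \eqref{eq:scales}.
For the upper bound, take the hyperplanes $x_1+\dots+x_n=m$, where $m$ runs over
the $k$ integers in $(-k,k]$ that have the parity of $n-1$. The coordinate sum at
the midpoint of a random edge is distributed as $S_{n-1}$. The edge is sliced
when this sum is one of the chosen integers. Hence
$U\leq\Prob(|S_{n-1}|\geq k)$, and Hoeffding's inequality applies.
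\end{proof}

For fixed $M$, this proves Conjecture~\ref{conj} and shows that its exponent has
the correct order. For $M=n^{O(1)}$ and $k$ in the stated range, the two exponents
differ by a factor $O(\log^2n)$.

\section{Discussion}

Theorem~\ref{thm:planks} also holds in the vector setting of
Kleitman~\cite{Kleitman}. Consider $k$ sets
\[
    \{x\in Q:|p_j(x)|\leq1\},
    \qquad
    p_j(x)=\sum_{i=1}^n x_ia_{ji}-b_j,
\]
where the $a_{ji}$ and $b_j$ are vectors in a Euclidean space and, for every $j$,
at least $R$ of the vectors $a_{ji}$ have length at least $1$. Take
$V=\bigotimes_{j=1}^k(p_j,1)$. The Cauchy--Schwarz inequality gives
\[
    (1+|p|^2)(1+|q|^2)\geq(1+\langle p,q\rangle)^2+|p-q|^2,
\]
which can be used in place of \eqref{eq:lagrange}. The rest of the proof is
unchanged, so the union of these sets has density at most $E_R(200k)$.

Corollary~\ref{cor:bounded} has a consequence for threshold circuits. Let $f$ be
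an arbitrary Boolean function of $k$ linear threshold gates that satisfy its
hypotheses. After a small change of the thresholds, no vertex lies on any of the
hyperplanes. Then $f$ takes equal values at the ends of each unsliced edge, so it
disagrees with parity at one of them. Since every vertex has degree $n$, the
function $f$ differs from parity on a set of density at least
\[
    \frac18\exp\Bigl(-\frac{640s^2k^2}{n}\Bigr).
\]
The parallel hyperplanes used above give a function that errs only when
$|x_1+\dots+x_n|\geq k$. Thus, for fixed $M$, this exponent also has the correct
order.

Finally, the dependence on $s(H)$ is the only obstacle in our proof to
Conjecture~\ref{conj}. In Theorem~\ref{thm:planks} the width of a plank
prescribes one scale, so one factor suffices for arbitrary coefficients. A
hyperplane may slice edges at as many as $n$ different scales, and our
construction spends one factor on each.

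\end{document}
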